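\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\def\H{\mathcal H}
\def\R{\mathbb R}
\def\pa{\partial}
\def\de{\delta}
\def\om{\omega}
\renewcommand{\a}{\alpha}
\newcommand{\dist}{\mathop{\mathrm{dist}}}
\newcommand{\diso}{\delta_{\rm iso}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Quantitative concentration by slicing]{An elementary proof of the sharp quantitative Euclidean concentration inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Figalli, Maggi and Mooney proved that the excess volume of the $r$-neighborhood of a set, compared with that of a ball of equal volume, controls the square of the Fraenkel asymmetry, uniformly in $r$. We give a short proof that uses no earlier stability theorem. It rests on the classical isoperimetric inequality, applied to the hyperplane sections of a set and to the two pieces into which a hyperplane cuts it. The sharp quantitative isoperimetric inequality is proved along the way, and the resulting constants are of order $n^3$.
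\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
No set in $\R^n$ has a smaller $r$-neighborhood than the ball of the same volume. The sharp stability estimate for this fact is due to Figalli, Maggi and Mooney \cite{FMM}. One of its motivations is the study of near-maximizers in the Riesz rearrangement inequality, for which see \cite{CM}.

The shortest proof of this estimate that we know of is that of Barchiesi and Julin \cite{BJ}. Like the original one, it takes the sharp quantitative isoperimetric inequality as an input. That inequality is the limiting case $r\to0^+$ of the estimate itself, and the bulk of the work lies in its proof. In this note we prove the whole estimate from classical facts, in about three pages. We need no symmetrization, Brenier map, spherical harmonics, regularity theory or compactness argument, and we treat small and large values of $r$ together.

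\subsection{Statement of the main theorem}
Let $B_s(x)$ be the open ball of center $x$ and radius $s$, and write $B_s=B_s(0)$ and $B=B_1$. The volume of the unit ball of $\R^k$ is denoted by $\om_k$. For a measurable set $E\subset\R^n$ with $0<|E|<\infty$ and for $r>0$, put
\[
r_E:=\Big(\frac{|E|}{\om_n}\Big)^{1/n},\qquad I_r(E):=\{x\in\R^n:\dist(x,E)<r\}\,.
\]
The {\it concentration deficit} and the {\it Fraenkel asymmetry} of $E$ are
\[
\de_r(E):=\max\Big\{\frac r{r_E},\frac{r_E}r\Big\}\Big(\frac{|I_r(E)|}{|I_r(B_{r_E})|}-1\Big)\,,\qquad
\a(E):=\min_{x\in\R^n}\frac{|E\Delta B_{r_E}(x)|}{|E|}\,.
\]
The minimum exists because the quotient is continuous in $x$, is at most $2$, and tends to $2$ at infinity. Both quantities are unchanged if $E$ and $r$ are dilated by the same factor. Throughout, $n\ge2$, and $C$ denotes a positive {\it absolute} constant that may change from line to line.

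\begin{thm}\label{main}
If $E\subset\R^n$ is measurable and $0<|E|<\infty$, then
\begin{equation}\label{main inequality}
\a(E)^2\le C\,n^3\,\de_r(E)\qquad\forall\,r>0\,.
\end{equation}
Equivalently, there is $x\in\R^n$ such that, for every $r>0$,
\[
|I_r(E)|\ge|I_r(B_{r_E})|\bigg\{1+\frac1{C\,n^3}\min\Big\{\frac r{r_E},\frac{r_E}r\Big\}\Big(\frac{|E\Delta B_{r_E}(x)|}{|E|}\Big)^2\bigg\}\,.
\]
\end{thm}

\begin{rem}
{\rm This is \cite[Theorem 1.1]{FMM}, with $C\,n^3$ in place of an unspecified dimensional constant. The proof in \cite{BJ} gives a constant exponential in $n$. The exponent $2$ and the dependence on $r$ are optimal, as explained in \cite{FMM}. We make no such claim for $n^3$.}
\end{rem}

\subsection{Relations with other stability results}
Let $P(F)$ be the distributional perimeter of $F$, and let
\[
\diso(F):=\frac{P(F)}{P(B_{r_F})}-1\,.
\]
The sharp quantitative isoperimetric inequality $\a(F)^2\le C(n)\,\diso(F)$ was first proved by Fusco, Maggi and Pratelli \cite{FuMP}, by symmetrization. Other proofs use the Brenier map \cite{FiMP}, or a selection principle and regularity theory \cite{CL}. Recently Hensel and Laux \cite{HL} gave one based on a calibration, approximation by graphs, spherical harmonics and compactness. Fusco and Julin \cite{FJ} showed that $\diso$ also controls the oscillation of the normal.

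Carlen and Maggi \cite{CM} passed from isoperimetry to concentration by the coarea formula, and obtained the exponent $4$. The exponent $2$ was reached in \cite{FMM} by means of $r$-envelopes, the inequality of \cite{FJ}, and Steiner's formula for sets of positive reach. Barchiesi and Julin \cite{BJ} replaced all this by the observation that the volume lying outside a ball cannot decrease when the set and the ball are enlarged together. Using \cite{FiMP}, they also covered enlargements by any convex body, which we do not consider here. Quadratic stability for the Brunn--Minkowski inequality between two arbitrary sets was later established, by much longer arguments, by Figalli, van Hintum and Tiba \cite{FvHT}.

\subsection{Description of the proof of Theorem \ref{main}}
We first find one neighborhood $F=I_s(E)$ whose isoperimetric deficit is at most $2\,\de_r(E)$ and which retains the asymmetry of $E$. This step is a condensed form of the argument of \cite{BJ}, and its idea is theirs.

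The new part is the estimate for $F$, which we normalize so that $|F|=|B|$. On the unit sphere the outer normal is $\nu=x$. We show that this identity almost holds on $\pa F$, {\it one coordinate at a time}. Let $\tau(x_1)$ be the monotone function that matches the distribution of $x_1$ in $F$ with its distribution in $B$. The isoperimetric inequality for the sections of $F$ shows that $\nu_1$ is close to $\tau(x_1)$ on $\pa F$, and that $\tau'$ is close to $1$ in $F$. The isoperimetric inequality for the two sides of a section allows us to integrate the second fact, so that $\tau(x_1)$ is close to $x_1$ on $\pa F$. Hence $\nu_1$ is close to $x_1$. Summing over the coordinates and applying the divergence theorem, we control $|F\Delta B|$.

Several ingredients have precedents. The function $\tau$ is the first component of the Knothe map in Gromov's proof of the isoperimetric inequality \cite{Kn,MS}. It has been used for the stability of axially symmetric sets, see \cite{MaSurvey}. The idea that a small deficit yields a trace--Poincar\'e inequality comes from \cite{FiMP}, where a bad part of the set is removed first. We need it only for bounded functions of one variable, so we can allow an additive error and remove nothing. The passage from the normal to the asymmetry follows \cite{FJ}. What appears to be new is the use of the estimate $\nu_1\approx\tau(x_1)$ on the unsymmetrized set, in each coordinate direction. It makes the other components of the transport map unnecessary.

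\subsection{Organization of the paper}
Section \ref{section reduction} contains the reduction to a single neighborhood. In Section \ref{section one} we prove the estimate in one direction, and in Section \ref{section all} we combine the $n$ directions and conclude.

Besides the divergence theorem, Sard's lemma and the coarea formula, we use two standard facts \cite[Theorems 14.1 and 13.8]{MaBook}. The first is the isoperimetric inequality in $\R^k$, $k\ge1$:
\begin{equation}\label{iso}
P(G)\ge k\,|G|\,\Big(\frac{\om_k}{|G|}\Big)^{1/k}\qquad\mbox{if $G\subset\R^k$ and $0<|G|<\infty$}\,.
\end{equation}
The second is that for every bounded set $F$ of finite perimeter there are bounded open sets $F_h$ with smooth boundary such that $|F_h\Delta F|\to0$ and $P(F_h)\to P(F)$.

\section{Reduction to a single neighborhood}\label{section reduction}

Here we transfer the problem from $E$ to one of its neighborhoods.

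\begin{prop}\label{prop reduction}
If $0<|E|<\infty$ and $\de_r(E)\le1/2$, then there is $s\in(0,r)$ such that $F=I_s(E)$ is a bounded set of finite perimeter and
\[
\diso(F)\le2\,\de_r(E)\,,\qquad \a(E)\le8\,\a(F)+8\,\de_r(E)\,.
\]
\end{prop}

\begin{proof}
By scaling we may assume $r_E=1$. The set $E$ is bounded, since otherwise $I_r(E)$ would contain infinitely many disjoint balls of radius $r$. The function $d=\dist(\cdot,E)$ is Lipschitz, with $|\nabla d|=1$ a.e. on $\{d>0\}$. Hence $|\{d=s\}|=0$ for $s>0$, and the coarea formula gives
\[
|I_s(E)|=|\overline E|+\int_0^sP(I_t(E))\,dt\,.
\]
Thus $\rho(s):=r_{I_s(E)}$ is absolutely continuous, $\rho(0^+)\ge1$, and $\rho'(s)=1+\diso(I_s(E))\ge1$ for a.e. $s$. Setting $\eta:=\rho(r)-1-r$, we obtain
\begin{equation}\label{eta}
\int_0^r\diso(I_s(E))\,ds\le\eta\,,\qquad \rho(s)\le1+s+\eta\quad\forall\,s\in(0,r)\,.
\end{equation}
Let $\ell:=\min\{r,1/n\}$. By Bernoulli's inequality,
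\[
\de_r(E)=\max\Big\{r,\frac1r\Big\}\bigg(\Big(1+\frac\eta{1+r}\Big)^n-1\bigg)\ge\frac{n\,\eta}{2\min\{r,1\}}\ge\frac\eta{2\,\ell}\,.
\]
In particular $n\,\eta\le2\,\de_r(E)\le1$. By \eqref{eta} we can choose $s\in(0,\ell)$ so that $F=I_s(E)$ satisfies $\diso(F)\le\eta/\ell\le2\,\de_r(E)$.

Translate so that $|F\Delta B_{r_F}|=\a(F)\,|F|$. The map $x\mapsto x+s\,x/|x|$ is injective and has Jacobian $(1+s/|x|)^{n-1}\ge1$. Since $r_F\le 1+s+\eta$, it sends $E\setminus B_{1+\eta}$ into $\{d\le s\}\setminus B_{r_F}$. Therefore $|E\setminus B_{1+\eta}|\le|F\setminus B_{r_F}|$, and
\[
\a(E)\le\frac{2\,|E\setminus B|}{\om_n}\le\frac{2\,|F\setminus B_{r_F}|+2\,|B_{1+\eta}\setminus B|}{\om_n}=r_F^n\,\a(F)+2\big((1+\eta)^n-1\big)\,.
\]
Finally, $r_F^n\le(1+2/n)^n<8$ and $(1+\eta)^n-1\le e^{n\eta}-1\le2\,n\,\eta\le4\,\de_r(E)$.
\end{proof}

\section{A stability estimate in one direction}\label{section one}

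In this section $F$ is a bounded open set with smooth boundary and outer unit normal $\nu=(\nu_1,\nu')\in\R\times\R^{n-1}$. We assume that $|F|=|B|$ and set
\[
D:=P(F)-P(B)=P(F)-n\,|F|\ge0\,.
\]

\begin{thm}\label{thm one}
If $|F\cap\{x_1>0\}|=|F|/2$, then
\[
\int_{\pa F}\min\{1,(\nu_1-x_1)^2\}\,d\H^{n-1}\le C\,n\,D\,.
\]
\end{thm}

We prepare the proof with two lemmas, both under the hypothesis of the theorem. Let $F_t:=\{x'\in\R^{n-1}:(t,x')\in F\}$ and $v(t):=\H^{n-1}(F_t)$. Define $\tau:\R\to[-1,1]$ and $\sigma:\R\to[0,1]$ by
\[
|B\cap\{x_1<\tau(t)\}|=|F\cap\{x_1<t\}|\,,\qquad\sigma:=\sqrt{1-\tau^2}\,.
\]
The right-hand side of the first identity is nondecreasing and Lipschitz in $t$. The inverse of $s\mapsto|B\cap\{x_1<s\}|$, $s\in[-1,1]$, is increasing, continuous on $[0,\om_n]$ and $C^1$ in the interior, hence absolutely continuous. So $\tau$ is nondecreasing and absolutely continuous, with
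\begin{equation}\label{tau}
\tau(0)=0\,,\qquad \om_{n-1}\,\sigma^{n-1}\,\tau'=v\quad\mbox{a.e.}
\end{equation}
We regard functions of $t$ as functions on $\R^n$ by putting $t=x_1$.

\begin{lem}\label{lemma slices}
We have
\[
\frac12\int_{\pa F}(\nu_1-\tau)^2\,d\H^{n-1}+\int_\R\big(\sqrt{\tau'}-1\big)^2\,v\,dt\le D\,.
\]
\end{lem}

\begin{proof}
Since $(\nu_1,|\nu'|)$ and $(\tau,\sigma)$ are unit vectors of $\R^2$,
\begin{equation}\label{unit}
1\ge\frac12\,(\nu_1-\tau)^2+\tau\,\nu_1+\sigma\,|\nu'|\qquad\mbox{on $\pa F$}\,.
\end{equation}
The divergence theorem, applied to mollifications of $\tau\,e_1$, gives
\[
\int_{\pa F}\tau\,\nu_1\,d\H^{n-1}=\int_\R\tau'\,v\,dt\,.
\]
The tangential gradient of $x_1$ on $\pa F$ has length $|\nu'|$, and $F_t$ is smooth for a.e. $t$. By the coarea formula on $\pa F$, by \eqref{iso} in $\R^{n-1}$, and by \eqref{tau},
\[
\int_{\pa F}\sigma\,|\nu'|\,d\H^{n-1}=\int_\R\sigma\,P(F_t)\,dt\ge(n-1)\int_{\{v>0\}}(\tau')^{-1/(n-1)}\,v\,dt\,.
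\]
Integrating \eqref{unit} over $\pa F$ and subtracting $n\,|F|=n\int_\R v\,dt$, we find
\[
D\ge\frac12\int_{\pa F}(\nu_1-\tau)^2\,d\H^{n-1}+\int_{\{v>0\}}\Big(\tau'+(n-1)(\tau')^{-1/(n-1)}-n\Big)\,v\,dt\,.
\]
It remains to use $e^y\ge1+y$ twice: for every $\lambda>0$,
\[
\lambda+(n-1)\,\lambda^{-1/(n-1)}-n\ge\lambda-1-2\log\sqrt\lambda\ge\big(\sqrt\lambda-1\big)^2\,.\qedhere
\]
\end{proof}

The second lemma bounds the volume and the boundary area that lie beyond a section. Let
\[
m(t):=|F\cap\{x_1>t\}|\,,\qquad p(t):=\H^{n-1}(\pa F\cap\{x_1>t\})\,.
\]

\begin{lem}\label{lemma sides}
For a.e. $t>0$ we have $m(t)+p(t)/n\le9\,(v(t)+D)$.
\end{lem}

\begin{proof}
For a.e. $t>0$ the hyperplane $\{x_1=t\}$ is transversal to $\pa F$. It then cuts $F$ into two sets, with perimeters $p+v$ and $P(F)-p+v$, and with volumes $m\le\om_n/2$ and $|F|-m\le\om_n$. By \eqref{iso},
\[
p+v\ge2^{1/n}\,n\,m\,,\qquad P(F)-p+v\ge n\,(|F|-m)\,.
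\]
The second inequality reads $p\le n\,m+v+D$. Inserting it in the first gives $n\,(2^{1/n}-1)\,m\le2\,v+D$. Since $n\,(2^{1/n}-1)\ge\log2>1/2$, we get $m\le4\,v+2\,D$. Hence $m+p/n\le2\,m+v+D\le9\,v+5\,D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm one}]
The statement is invariant under the reflection $x_1\mapsto-x_1$, so it suffices to estimate the integral over $\pa F\cap\{x_1\ge0\}$. Let $w(t):=0$ for $t<0$, and
\[
w(t):=\min\Big\{1,\int_0^t|\tau'(u)-1|\,du\Big\}\qquad\mbox{for $t\ge0$}\,.
\]
Then $w$ is absolutely continuous, $0\le w\le1$, and $0\le w'\le|\tau'-1|$ a.e. By Fubini's theorem and Lemma \ref{lemma sides},
\begin{align*}
W:=\int_Fw^2\,dx+\frac1n\int_{\pa F}w^2\,d\H^{n-1}&=\int_0^\infty(w^2)'\,\Big(m+\frac pn\Big)\,dt\\
&\le18\int_0^\infty w\,|\tau'-1|\,v\,dt+9\,D\,.
\end{align*}
Write $a:=\sqrt{\tau'}-1$, so that $\tau'-1=2\,a+a^2$. As $w\le1$,
\[
18\,w\,|\tau'-1|\le36\,w\,|a|+18\,a^2\le\frac{w^2}2+C\,a^2\,.
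\]
Now $\int_\R w^2\,v\,dt\le W<\infty$, while $\int_\R a^2\,v\,dt\le D$ by Lemma \ref{lemma slices}. Thus $W\le W/2+C\,D$, and so $W\le C\,D$.

Since $\tau(0)=0$, we have $\min\{1,|\tau(t)-t|\}\le w(t)$ for $t\ge0$. Therefore
\[
\min\{1,(\nu_1-x_1)^2\}\le2\,(\nu_1-\tau)^2+2\,w^2\qquad\mbox{on $\pa F\cap\{x_1\ge0\}$}\,.
\]
By Lemma \ref{lemma slices}, the integral of the right-hand side is at most $4\,D+2\,n\,W\le C\,n\,D$.
\end{proof}

\section{A stability estimate in all directions}\label{section all}

Applying Theorem \ref{thm one} to each coordinate yields the quantitative isoperimetric inequality.

\begin{thm}\label{thm all}
If $F$ is a bounded set of finite perimeter with $|F|>0$, then
\[
\a(F)^2\le C\,n^3\,\diso(F)\,.
\]
\end{thm}

\begin{proof}
The asymmetry is continuous under $L^1$ convergence of sets. By approximation and scaling we may thus assume that $F$ is as in Section \ref{section one}, so that $D=n\,\om_n\,\diso(F)$. We translate $F$ so that each coordinate hyperplane bisects its volume.

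For $x\in\pa F\setminus\{0\}$ we have $\big|x-x/|x|\big|=\big||x|-1\big|\le|x-\nu|$, whence
\[
\Big|\nu-\frac x{|x|}\Big|^2\le4\min\{1,|\nu-x|^2\}\le4\sum_{i=1}^n\min\{1,(\nu_i-x_i)^2\}\,.
\]
Theorem \ref{thm one}, applied in each coordinate direction, gives
\begin{equation}\label{strong}
\int_{\pa F}\Big|\nu-\frac x{|x|}\Big|^2\,d\H^{n-1}\le C\,n^2\,D\,.
\end{equation}

Next we apply the divergence theorem to $x/|x|$, which is justified by approximating this field with $x/\sqrt{|x|^2+\varepsilon^2}$. Since $P(F)\ge P(B)=\int_B(n-1)\,|x|^{-1}\,dx$, we find
\[
\frac12\int_{\pa F}\Big|\nu-\frac x{|x|}\Big|^2\,d\H^{n-1}=P(F)-\int_F\frac{n-1}{|x|}\,dx\ge(n-1)\Big(\int_B\frac{dx}{|x|}-\int_F\frac{dx}{|x|}\Big)\,.
\]
Let $\mu:=|B\setminus F|=|F\setminus B|$. We have $1/|x|\le1$ on $F\setminus B$ and $1/|x|\ge2-|x|$ on $B\setminus F$. Also $|B\setminus B_{1-t}|\le n\,\om_n\,t$ for $t\in(0,1)$. Hence
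\begin{align*}
\int_B\frac{dx}{|x|}-\int_F\frac{dx}{|x|}&\ge\int_{B\setminus F}(1-|x|)\,dx=\int_0^1|B_{1-t}\setminus F|\,dt\\
&\ge\int_0^{\mu/(n\om_n)}(\mu-n\,\om_n\,t)\,dt=\frac{\mu^2}{2\,n\,\om_n}\,.
\end{align*}
Together with \eqref{strong} and $n-1\ge n/2$, this gives $\mu^2\le C\,n^2\,\om_n\,D=C\,n^3\,\om_n^2\,\diso(F)$. The theorem follows because $\a(F)\le2\,\mu/\om_n$.
\end{proof}

\begin{rem}
{\rm Inequality \eqref{strong} is the strong isoperimetric inequality of \cite{FJ} for smooth sets, with an explicit center and a constant of order $n^2$.}
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
If $\de_r(E)>1/2$, then $\a(E)^2\le4\le8\,\de_r(E)$. Otherwise, let $F$ be given by Proposition \ref{prop reduction}. By Theorem \ref{thm all},
\[
\a(E)^2\le128\,\big(\a(F)^2+\de_r(E)^2\big)\le C\,n^3\,\diso(F)+64\,\de_r(E)\le C\,n^3\,\de_r(E)\,.\qedhere
\]
\end{proof}

\end{document}
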